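\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\gt{{\mathfrak t}}
\def\fe{{\mathfrak e}}
\def\gF{{\mathfrak F}}
\def\cald{{\mathcal D}}
\def\cale{{\mathcal E}}
\def\calf{{\mathcal F}}
\def\calp{{\mathcal P}}
\def\a{\alpha}
\def\b{\beta}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The boundary of the Sasaki cone]{The Calabi energy at the boundary of the Sasaki cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each Reeb vector field in the Sasaki cone of a closed manifold we attach the
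infimum of the Calabi energy, per unit volume, over the metrics that represent
it. We prove that this infimum has a limit at every nonzero boundary point of
the cone. The limit is given by the formula for a weighted sphere, applied to
the isotropy weights of the boundary vector field. We also find the limit of
the lower bound defined by the Sasaki-Futaki invariant. The two limits agree
exactly when the squares of the weights are the weights of another element of
the torus, so extremal polarizations can accumulate only at such points. It
follows that a cone filled by extremal polarizations has a simple moment
polytope, and that a question of Boyer and van Coevering has a negative answer.
On an integral homology sphere we obtain a dichotomy: either the affine cone is
$\C^{n+1}$ and all polarizations are extremal, or the extremal rays stay away
from the boundary.
\end{abstract}

\maketitle

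\section{Introduction}
Calabi \cite{Ca} proposed to select a metric in a K\"ahler class by minimizing
the $L^2$-norm of its scalar curvature. Boyer, Galicki and Simanca \cite{BGS}
carried this variational problem to Sasakian geometry, where the class is
replaced by a Reeb vector field $\xi$. The possible Reeb fields form an open
cone $\kappa$ in the Lie algebra $\gt$ of a torus, and those represented by a
canonical, that is, transversally extremal, metric form a subset $\fe$. They
proved that $\fe$ is open, and that $\fe=\kappa$ for the standard sphere. They
ended by raising the question of when this equality holds, expecting it to fail
in general but regarding it as likely for toric manifolds.

Many examples have been studied since. The equality holds for various sphere
bundles over Riemann surfaces \cite{BT}. On the other hand, $\fe$ can be empty
\cite{BvC} or disconnected \cite{BHLT}, and circle bundles over Donaldson's
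unstable toric surfaces \cite{Do1} show that being toric is not enough. In
general, a canonical polarization is relatively K-semistable \cite{CS,BvC}. When
$\kappa$ contains a regular Reeb field, membership in $\fe$ is now known to be
equivalent to a uniform form of stability; see \cite{JP} and the work quoted
there. These criteria involve all degenerations of the manifold at once. They do
not tell us where $\fe$ lies in $\kappa$, or what the infimum of the energy is
when $\xi\notin\fe$.

We determine this infimum in the limit where $\xi$ tends to the boundary of
$\kappa$, for every closed manifold of Sasaki type. Let $2n+1$ be the dimension.
Write $\cale(\xi)$ for the infimum of the variance of the scalar curvature, and
$\cale_0(\xi)$ for the lower bound given by the Sasaki-Futaki invariant. A
nonzero boundary point $\xi_0$ is a vector field that vanishes along a connected
submanifold, and rotates its normal bundle with positive weights
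$w_1,\ldots,w_m$. We prove that
$$\lim_{\xi\to\xi_0}\cale(\xi)=16(n+1)(n+2)\Bigl(\sum w_i^2-\frac{1}{n+1}
\bigl(\sum w_i\bigr)^2\Bigr)\, ,$$
however $\xi$ approaches $\xi_0$. No stability or regularity is assumed. We
compute the limit of $\cale-\cale_0$ as well, and find that it vanishes exactly
when $w_1^2,\ldots,w_m^2$ are the weights of another element of $\gt$ that
vanishes on the same submanifold. Since $\cale=\cale_0$ on $\fe$, this is an
obstruction that can be read from the isotropy representation at one point.

The obstruction is strong. If $\fe=\kappa$, the moment polytope must be simple.
If in addition one of its vertices comes from an isolated orbit with distinct
weights, the manifold must be toric. In that setting, the condition suggested in
\cite{BGS} is thus a necessary one. Boyer and van Coevering \cite{BvC} asked
whether $\fe=\kappa$ for the Sasaki-Einstein links of $uv=x^p+y^q$, and we show
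that this fails whenever $p\neq q$. Finally, the theorem of \cite{BGS} on the
sphere has a converse. If the affine cone over a Sasakian integral homology
sphere is not $\C^{n+1}$, then no nonzero boundary point of $\kappa$ is a limit
of canonical polarizations. Our results are obstructions and asymptotic
formulae; we do not obtain a sufficient condition for $\fe=\kappa$.

The closest earlier work is that of Boyer, Huang and Legendre \cite{BHL}, who
used localization to find the behavior of the volume and the total scalar
curvature near $\partial\kappa$. Those quantities, like $\cale_0$, can be
computed from any invariant metric, whereas $\cale$ is an infimum over an
infinite dimensional space. For solitons, Delcroix \cite{De} has shown that
concentrating the weight function destabilizes the quadrics. Our lower estimate
rests on Donaldson's inequality \cite{Do2}, as extended by Ross and Thomas
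\cite{RT} and by Collins and Sz\'ekelyhidi \cite{CS}. Its use against extremal
metrics goes back to Sz\'ekelyhidi \cite{Sz}. What is new is a degeneration for
which the inequality becomes sharp in the limit. We embed the manifold in a
weighted sphere, and move it by the field whose weights are the squares of the
ambient ones.

In \S2 we describe the boundary points of the Sasaki cone, and in \S3 we define
the energy of a polarization and recall its algebraic lower bounds. The upper
estimate is proved in \S4. In \S5 we construct the degeneration and study its
index character. The main result, Theorem \ref{main}, is in \S6, along with its
first consequences. Homology spheres are treated in \S7.

\section{Sasakian manifolds and their cones}
Let $M$ be a closed connected manifold of dimension $2n+1\geq 3$, with a CR
structure $(\cald,J)$ of Sasaki type. Sasakian metrics $g$ are normalized so
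that $dr^2+r^2g$ is K\"ahler. The scalar curvature $s_g$ and its transversal
counterpart satisfy $s_g=s_g^T-2n$, and $s^T_g=4n(n+1)$ on the unit sphere. As
in \cite{BGS}, ${\mathfrak M}(\xi,\bar J)$ is the space of Sasakian metrics with
Reeb field $\xi$ and the given transverse holomorphic structure. The facts in the
next two paragraphs can be found in \cite{BG,BvC,CS,HS}.

The cone over $M$, with its vertex $o$ added, is a normal affine variety
$Y=\Spec R$ of dimension $n+1$, smooth away from $o$. We enlarge a maximal torus
of CR automorphisms containing the Reeb flow to a compact torus $T$ that is
maximal among those acting effectively on $Y$. After a transversal K\"ahler
deformation we may assume, and we do, that $T$ preserves $(\cald,J)$. This does
not change which polarizations are canonical.

Fix finitely many nonzero homogeneous generators $x_a$ of $R$, with nonzero
weights $u_a\in\gt^*$. These weights span $\gt^*$. If $\eta$ is a $T$-invariant
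Sasakian contact form for $(\cald,J)$, the Sasaki cone is
$$\kappa=\{\xi\in\gt:\eta(\xi)>0\}=\{\xi\in\gt: u_a(\xi)>0\text{ for all }a\}\, .$$
We do not divide by the Weyl group. Each $\xi\in\kappa$ is the Reeb field of a
Sasakian metric $g_\xi$ with contact form $\eta_\xi=\eta/\eta(\xi)$ and CR
structure $(\cald,J)$, and its cone is again $Y$. The canonical Sasaki set $\fe$
consists of those $\xi$ for which ${\mathfrak M}(\xi,\bar J)$ contains a
transversally extremal metric.

Now let $\xi_0$ be a nonzero point of $\partial\kappa$. The notation that follows
is kept throughout the paper. We set
$$I=\{a: u_a(\xi_0)=0\}\, ,\qquad
\gt_0=\{\zeta\in\gt: u_a(\zeta)=0\text{ for all }a\in I\}\, .$$
Then $\gt_0$ is the span of the smallest face of $\bar\kappa$ containing $\xi_0$,
and it is the Lie algebra of a subtorus $T_0$. The ring of invariants
$B=R^{T_0}$ is a normal domain, generated by the $x_a$ with $a\in I$. We have
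$R=B\oplus{\mathfrak p}$, where the ideal ${\mathfrak p}$ is generated by the
other $x_a$. So $Z=\Spec B\subset Y$ is both the zero set of $\xi_0$ and the
fixed set of $T_0$. Let
$$d=\dim Z\, ,\qquad m=n+1-d\, ,\qquad N=Z\cap M\, .$$
Both $d$ and $m$ are positive, and $N$ is a connected submanifold of $M$. We
denote by $\a_1,\ldots,\a_m\in\gt_0^*$ the weights of $T_0$ on the conormal
bundle of $Z\setminus o$, listed with multiplicity. We call them the
\emph{normal weights} at $\xi_0$, and we put $w_i=\a_i(\xi_0)>0$.

\begin{lemma}\label{generic}
Let $K$ be the field of fractions of $B$. Then $R\otimes_BK$ is a polynomial ring
$K[z_1,\ldots,z_m]$, where $z_i$ is one of the $x_a$ and has $T_0$-weight $\a_i$.
In particular, the $\a_i$ span $\gt_0^*$.
\end{lemma}

{\it Proof}. Since $Y$ is smooth at the generic point of $Z$, the space
$({\mathfrak p}/{\mathfrak p}^2)\otimes_BK$ has a basis $z_1,\ldots,z_m$ chosen
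among the $x_a$, with weights $\a_i$. The ring $R\otimes_BK$ is positively graded
by $\xi_0$, so the $z_i$ generate it. It is a domain of transcendence degree $m$
over $K$, so they are algebraically independent. The last assertion holds
because $T_0$ acts effectively. \qed

\begin{definition}
For a nonzero $\xi_0\in\partial\kappa$, we set
$$W(\xi_0)=\sum_{i=1}^m w_i^2-\frac{1}{n+1}\Bigl(\sum_{i=1}^m w_i\Bigr)^2\, ,\qquad
\delta(\xi_0)=\min_{\zeta\in\gt_0}\,\sum_{i=1}^m\Bigl(w_i-\frac{\a_i(\zeta)}{w_i}\Bigr)^2\, .$$
We call $\delta(\xi_0)$ the {\bf defect} of $\xi_0$.
\end{definition}

Since $m\leq n$, the Cauchy-Schwarz inequality gives $W(\xi_0)>0$.

\section{The energy of a polarization}
The volume and the mean scalar curvature are constant on
${\mathfrak M}(\xi,\bar J)$. Minimizing the functional $\int s_g^2\,d\mu_g$ of
\cite{BGS} is therefore the same as minimizing the variance $\Var_g(s_g)$, taken
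with respect to the probability measure proportional to $d\mu_g$.

\begin{definition}
For $\xi\in\kappa$, let $\pi_\xi$ be the orthogonal projection of
$L^2(d\mu_{g_\xi})$ onto the space of functions $\eta_\xi(\zeta)$, $\zeta\in\gt$.
The {\bf energy} and the {\bf Futaki energy} of $\xi$ are
$$\cale(\xi)=\inf_{g\in{\mathfrak M}(\xi,\bar J)}\Var_g(s_g)\, ,\qquad
\cale_0(\xi)=\Var_{g_\xi}(\pi_\xi s_{g_\xi})\, .$$
\end{definition}

Up to normalization, $\cale_0$ is the squared norm of the extremal field of
Futaki and Mabuchi \cite{FM}. The corresponding functional on $\kappa$ was
introduced in \cite{BGS2}. From now on we write
$$c_n=16(n+1)(n+2)\, .$$

\begin{example}\label{sphere}
On the unit sphere of $\C^{n+1}$, take the Reeb field with weights
$w_1,\ldots,w_{n+1}$, and let $y_i=w_i|z_i|^2/\sum_jw_j|z_j|^2$. By
\cite[\S7]{BGS}, the metric $g_\xi$ is canonical, and
\begin{equation}\label{model}
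s^T=8(n+1)\sum w_i-4(n+1)(n+2)\sum w_iy_i\, .
\end{equation}
The moment map $y$ is uniformly distributed on the standard $n$-simplex. So $y_i$
has mean $1/(n+1)$, and $y_iy_j$ has mean $(1+\delta_{ij})/((n+1)(n+2))$. For any
real coefficients $w_i$, it follows that the variance of (\ref{model}) on the
simplex is
\begin{equation}\label{modelvar}
c_n\Bigl(\sum w_i^2-\frac{1}{n+1}\bigl(\sum w_i\bigr)^2\Bigr)\, .
\end{equation}
\end{example}

\subsection{Algebraic lower bounds}
Assign an integer $\lambda_a$ to each generator $x_a$, and let $\calf^c\subset R$
be the span of the monomials $x^b$ with $\sum b_a\lambda_a\geq c$. The Rees
algebra of this filtration defines a $T$-equivariant test configuration, with
central fiber the spectrum of $\gr R=\bigoplus_c\calf^c/\calf^{c+1}$. Its
generator $\lambda$ has weight $c$ on $\calf^c/\calf^{c+1}$. We put
$\gt'=\gt\oplus\R\lambda$, and extend $u_a$ to $\gt'$ by
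$u_a(\lambda)=\lambda_a$.

For $\theta\in\gt'$ near $\kappa$, the index character \cite{MSY,CS} is
$$F(\theta,t)=\sum_ue^{-tu(\theta)}\dim(\gr R)_u
=\frac{A_0(\theta)}{t^{n+1}}+\frac{A_1(\theta)}{t^n}+\cdots\, .$$
The function $t^{n+1}F$ is analytic near $t=0$, and $A_0>0$. On $\kappa$, $F$ is
the index character of $R$ itself. We set
$$\ell=\log A_0\, ,\qquad \psi=A_1/A_0\, .$$
For $\xi\in\kappa$ and $\upsilon\in\gt'$ we define, with all terms evaluated at
$\xi$,
\begin{equation}\label{fut}
\gF_\xi(\upsilon)=D_\upsilon\psi+\frac{\psi\, D_\upsilon\ell}{n+1}\, ,\qquad
\|\upsilon\|_\xi^2=D^2_\upsilon\ell-\frac{(D_\upsilon\ell)^2}{n+1}\, .
\end{equation}
In the notation of \cite{CS,BvC} we have $A_0=n!\,a_0$ and $A_1=(n-1)!\,a_1$. The
Donaldson-Futaki invariant used there is $a_0\gF_\xi$, and the squared norm is
$a_0\|\cdot\|_\xi^2/((n+1)(n+2))$.

\begin{theorem}[{\cite{CS}, \cite[\S3]{BvC}}]\label{known}
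Let $\xi\in\kappa$, and suppose that $\dim\gt\geq2$.
\begin{enumerate}
\item[a)] If $\gF_\xi(\lambda)<0$, then
$\cale(\xi)\geq4c_n\,\gF_\xi(\lambda)^2/\|\lambda\|_\xi^2$.
\item[b)] $\cale_0(\xi)$ is the maximum of
$4c_n\,\gF_\xi(\upsilon)^2/\|\upsilon\|_\xi^2$ over
$\upsilon\in\gt\setminus\R\xi$.
\item[c)] $\cale(\xi)\geq\cale_0(\xi)$, with equality if $\xi\in\fe$.
\end{enumerate}
\end{theorem}

Let $H_\xi$ be the Hessian of $\ell|_\gt$ at $\xi$. It is positive definite, by
Lemma \ref{ball} below. Homogeneity gives $H_\xi(\xi,\upsilon)=-D_\upsilon\ell$,
$H_\xi(\xi,\xi)=n+1$ and $D_\xi\psi=\psi$. Hence the two expressions in
(\ref{fut}) are the values of $d\psi$ and $H_\xi$ on the component of $\upsilon$
orthogonal to $\xi$, and (b) reads
\begin{equation}\label{e0}
\cale_0(\xi)=4c_n\Bigl(|d\psi|_{H_\xi}^2-\frac{\psi(\xi)^2}{n+1}\Bigr)\, .
\end{equation}
In the references, the factor $4c_n$ appears as a constant that depends only on
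$n$, the same in (a) and (b). Its value follows by comparing (\ref{e0}) with
(\ref{modelvar}), since on the sphere $\psi=\frac12\sum w_i$ and
$\ell=-\sum\log w_i$.

\subsection{The Hessian of the volume}
The form $H_\xi$ blows up near the boundary. The next estimate controls its unit
ball uniformly.

\begin{lemma}\label{ball}
For all $\xi\in\kappa$, $\upsilon\in\gt$ and $a$, we have
$$|u_a(\upsilon)|\leq4\,u_a(\xi)\,H_\xi(\upsilon,\upsilon)^{1/2}\, .$$
\end{lemma}

{\it Proof}. For $t>0$, give each weight $u$ of $R$ the probability
$e^{-tu(\xi)}\dim R_u/F(\xi,t)$. The variance $\sigma_t^2$ of
$u\mapsto tu(\upsilon)$ is $D_\upsilon^2\log F(\xi,t)$, which tends to
$H_\xi(\upsilon,\upsilon)$ as $t\to0$. By Chebyshev's inequality, the set $U$ on
which $tu(\upsilon)$ is within $2\sigma_t$ of its mean has probability at least
$3/4$.

Let $j$ be the integer part of $1/(tu_a(\xi))$. Multiplication by $x_a^j$ is
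injective, so $U+ju_a$ has probability at least $3/(4e)>1/4$. It therefore meets
$U$, and $tj|u_a(\upsilon)|\leq4\sigma_t$. We let $t\to0$. \qed

\section{The scalar curvature near the boundary}
To bound $\cale$ from above, we use the metrics $g_\xi$ of the fixed CR
structure.

\begin{proposition}\label{upper}
As $\xi\in\kappa$ tends to $\xi_0$, the variance $\Var_{g_\xi}(s_{g_\xi})$ tends
to $c_nW(\xi_0)$.
\end{proposition}

{\it Proof}. Let $g$ be the Sasakian metric of $\eta$, and put $f=\eta(\xi)$. Then
$d\mu_{g_\xi}=f^{-n-1}d\mu_g$. The transformation law of the Webster curvature
\cite{Le,AC} gives
\begin{equation}\label{conf}
s^T_{g_\xi}=fs_g^T+2(n+1)\Delta f-(n+1)(n+2)\frac{|df|^2}{f}\, ,
\end{equation}
where the norm and $\Delta={\rm div}\,{\rm grad}$ are those of $g$. On a closed
Riemannian manifold, Taylor's formula along geodesics shows that any smooth
function $\phi\geq0$ satisfies
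\begin{equation}\label{gl}
|d\phi|^2\leq2\phi\,\sup|\nabla^2\phi|\, .
\end{equation}
So (\ref{conf}) is uniformly bounded as $\xi\to\xi_0$.

The function $f_0=\eta(\xi_0)$ is nonnegative. At a zero of $f_0$ we have
$d\eta(\xi_0,\cdot)=-df_0=0$, and hence $\xi_0=0$. Thus $f_0$ vanishes exactly on
$N$. Use the exponential map to identify the tube of radius $\varepsilon$ about
$N$ with a disc bundle, and let $z_i$ be unitary fiber coordinates adapted to the
weights. As $r^2f_0/2$ is the Hamiltonian of $\xi_0$ on the cone, we have
$$f_0=Q+O(|z|^3)\, ,\qquad Q=\sum w_i|z_i|^2\, .$$

Let $\phi=f|_N>0$, extended to be constant on the fibers, and put
$\tau=\varepsilon+|\xi-\xi_0|$. The function $f-f_0$ has $C^2$-norm
$O(|\xi-\xi_0|)$. It is $T_0$-invariant, so its normal derivatives vanish on $N$.
Therefore $f-\phi-Q$ is $O(\tau|z|^2)$ in the tube, and its differential is
$O(\tau|z|)$. Also $|d\phi|^2=O(\tau\phi)$, by (\ref{gl}) applied on $N$. Setting
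$y_i=w_i|z_i|^2/(\phi+Q)$, we obtain in the tube
$$f=O(\tau)\, ,\qquad \Delta f=4\sum w_i+O(\tau)\, ,\qquad
\frac{|df|^2}{f}=4\sum w_iy_i+O(\tau^{1/2})\, .$$
So $s^T_{g_\xi}$ is given there by (\ref{model}), with the sums running from $1$
to $m$, up to an error $O(\tau^{1/2})$. Moreover,
$$d\mu_{g_\xi}=(1+O(\tau))\,(\phi+Q)^{-n-1}\,dz\,d\mu_N\, .$$

Fix $\varepsilon$ and let $\xi\to\xi_0$, so that $\phi\to0$ uniformly. In each
fiber substitute $z=\phi^{1/2}z'$. The measure $(\phi+Q)^{-n-1}dz$ becomes
$\phi^{-d}(1+Q(z'))^{-n-1}dz'$, on balls that exhaust $\C^m$ uniformly over $N$.
The measure $(1+Q)^{-n-1}dz'$ on $\C^m$ is finite, and its image under $y$ is a
multiple of $(1-\sum y_i)^{d-1}dy$. This is the distribution of the first $m$
coordinates of a uniformly distributed point of the $n$-simplex.

Since $d\geq1$, the volume of the tube tends to infinity, while that of its
complement stays bounded. As the scalar curvature is bounded, the complement does
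not contribute to the limit. By (\ref{modelvar}) with
$w_{m+1}=\cdots=w_{n+1}=0$, every limit value of the variance is
$c_nW(\xi_0)+O(\varepsilon^{1/2})$. Finally, we let $\varepsilon\to0$. \qed

\section{Degeneration by the squares of the weights}\label{deg}
Choose an integral element $\xi_1\in\gt_0$ with $u_a(\xi_1)>0$ for all
$a\notin I$. The rays of such elements accumulate at the ray of $\xi_0$. We
consider the test configuration defined by
$$\lambda_a=-u_a(\xi_1)^2\, .$$
The choice is suggested by (\ref{model}), according to which the extremal field
of a weighted sphere has weights proportional to the $w_i^2$, modulo the Reeb
field.

Let $\gt_0'=\gt_0\oplus\R\lambda$, and extend $\a_i$ to $\gt_0'$ by
$\a_i(\lambda)=-\a_i(\xi_1)^2$. Since $\lambda_a=0$ for $a\in I$, each weight
space $(\gr R)_\mu$ of $\gt_0'$ is a finitely generated $B$-module.

\begin{lemma}\label{rank}
The rank of $(\gr R)_\mu$ over $B$ is the coefficient of $e^{-\mu}$ in
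$$G=\prod_{i=1}^m(1-e^{-\a_i})^{-1}\, .$$
\end{lemma}

{\it Proof}. By Lemma \ref{generic}, each $x_a$ is a $K$-linear combination of
monomials $z^\gamma$ with $\sum\gamma_i\a_i(\xi_1)=u_a(\xi_1)$. The $\gamma_i$ are
nonnegative integers and the $\a_i(\xi_1)$ are positive. Therefore
$$\sum\gamma_i\a_i(\lambda)=-\sum\gamma_i\a_i(\xi_1)^2\geq-u_a(\xi_1)^2=\lambda_a\, .$$
So $\calf^c\otimes_BK$ is contained in the span of the $z^\gamma$ with
$\sum\gamma_i\a_i(\lambda)\geq c$. It equals this span, because the $z_i$ are
among the $x_a$. The lemma follows. \qed
\medskip

Let $V(\xi)$ be the coefficient of $t^{-d}$ in the index character of $B$. It
depends only on the numbers $u_a(\xi)$ with $a\in I$. We may thus regard it as a
function on an open subset of $\gt'$, constant in the directions of $\gt_0'$. We
now show that $V$ accounts for all of the singularity of $A_0$ and $A_1$ at
$\xi_0$.

\begin{proposition}\label{asym}
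Let $\xi_\nu\in\kappa$ tend to $\xi_0$, and let $\upsilon_\nu\in\gt'$ tend to
$\upsilon$. Suppose that $|u_a(\upsilon_\nu)|\leq Cu_a(\xi_\nu)$ for $a\in I$,
with $C$ independent of $\nu$. Then $\upsilon\in\gt_0'$, and at the points
$\xi_\nu$ we have
\begin{align*}
\psi&\to\frac12\sum w_i\, ,&
D_{\upsilon_\nu}(\ell-\log V)&\to-\sum\frac{\a_i(\upsilon)}{w_i}\, ,\\
D_{\upsilon_\nu}\psi&\to\frac12\sum\a_i(\upsilon)\, ,&
D^2_{\upsilon_\nu}(\ell-\log V)&\to\sum\frac{\a_i(\upsilon)^2}{w_i^2}\, .
\end{align*}
Furthermore, $\log V$ is convex on $\kappa$.
\end{proposition}

{\it Proof}. We have $\upsilon\in\gt_0'$ because $u_a(\xi_\nu)\to0$ for $a\in I$.

Order the monomials $x^b$ first by their degree for some integral Reeb field, then
by $-\sum b_a\lambda_a$, and then lexicographically. The standard monomials, those
outside the initial ideal of $Y$, form a basis of $R$. In $R$, any other monomial
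is a combination of smaller standard ones of the same $T$-weight. Hence $\calf^c$
is spanned by the standard monomials with $\sum b_a\lambda_a\geq c$, and $F$ can be
computed by counting standard monomials.

The standard monomials admit a Stanley decomposition \cite{SW}. That is, they form
a finite disjoint union of sets, the $j$-th of which consists of the products of
one monomial $x^{b_j}$ with all monomials in a set $J_j$ of the variables. Put
$I_j=J_j\cap I$, let $\mu_j$ be the weight of $x^{b_j}$, and define
$$G_j=\frac{e^{-\mu_j}}{\prod_{a\in J_j\setminus I}(1-e^{-u_a})}\,
\prod_{a\in I_j}\frac{u_a}{1-e^{-u_a}}\, ,\qquad
p_j=\frac{1}{V\prod_{a\in I_j}u_a}\, .$$
Then
\begin{equation}\label{stanley}
\frac{F(\theta,t)}{V(\theta)}=\sum_jp_j(\theta)\,t^{-|I_j|}\,G_j(t\theta)\, .
\end{equation}
Each Laurent coefficient of $G_j(t\theta)$ at $t=0$ is holomorphic in $\theta$ near
$\xi_0$, since $u_a(\xi_0)\neq0$ for $a\notin I$.

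We next bound the $p_j$. The standard monomials in the variables of $I$ are the
standard monomials of the domain $B$. Decomposing them in the same way, we see that
$V$ is a finite sum of terms $1/\prod_{a\in I'}u_a$, with $I'\subset I$ and
$|I'|=d$. Each term is logarithmically convex, and so is their sum. All monomials
in the variables of $I_j$ are standard, and the initial complex of a prime ideal is
pure \cite{KS}. So $I_j$ lies in a set $I'\subset I$ of $d$ variables all of whose
monomials are standard. Then $V\geq1/\prod_{a\in I'}u_a$ on $\kappa$, and hence
$$0<p_j\leq\prod_{a\in I'\setminus I_j}u_a\, .$$
Thus $p_j\leq1$ if $|I_j|=d$, and $p_j(\xi_\nu)\to0$ otherwise.

We claim that for all $\xi\in\kappa$, and all $\theta\in\gt_0'$ near $\xi_0$,
\begin{equation}\label{ident}
\sum_{|I_j|=d}p_j(\xi)\,G_j(t\theta)=G(t\theta)\, .
\end{equation}
On $\gt_0'$, the last product in the definition of $G_j$ equals $1$. The
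coefficient of $e^{-t\mu(\theta)}$ on the left is therefore $1/V(\xi)$ times the
coefficient of $t^{-d}$ in the index character, at $\xi$, of the $B$-module
$(\gr R)_\mu$. That quotient is the rank of the module, because a torsion module
has a pole of order less than $d$. So (\ref{ident}) follows from Lemma \ref{rank}.
It persists for complex $\xi$ and $\theta$ by analytic continuation.

Now put $\theta_\nu=\xi_\nu+s\upsilon_\nu$ and $\theta=\xi_0+s\upsilon$, with $s$
in a small complex disc. For $a\in I$, the ratio $u_a(\theta_\nu)/u_a(\xi_\nu)$ is
within $C|s|$ of $1$. By the form of $V$, it follows that
$|p_j(\theta_\nu)|\leq2p_j(\xi_\nu)$ on a disc that does not depend on $\nu$.
Evaluate any Laurent coefficient of (\ref{stanley}) at $\theta_\nu$. Up to an error
that tends to zero uniformly in $s$, we may drop the terms with $|I_j|<d$, and
replace $G_j(t\theta_\nu)$ by $G_j(t\theta)$ in the others. By (\ref{ident}), the
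coefficient converges to the corresponding one of
$$t^{-d}G(t\theta)=\frac{t^{-n-1}}{\prod\a_i(\theta)}
\Bigl(1+\frac t2\sum\a_i(\theta)+\cdots\Bigr)\, .$$
Hence $A_0(\theta_\nu)/V(\theta_\nu)\to1/\prod\a_i(\theta)$ and
$\psi(\theta_\nu)\to\frac12\sum\a_i(\theta)$, uniformly in $s$. These functions are
holomorphic in $s$, so their derivatives at $s=0$ converge too. \qed

\section{Boundary values of the energy}
We can now state and prove the main result.

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold of Sasaki type of dimension $2n+1$, and let
$\xi_0$ be a nonzero boundary point of its Sasaki cone. As $\xi\in\kappa$ tends to
$\xi_0$, we have
$$\cale(\xi)\longrightarrow c_n\,W(\xi_0)\, ,\qquad
\cale(\xi)-\cale_0(\xi)\longrightarrow c_n\,\delta(\xi_0)\, .$$
The metrics $g_\xi$ are asymptotically minimizing, in the sense that
$\Var_{g_\xi}(s_{g_\xi})-\cale(\xi)\to0$.
\end{theorem}

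{\it Proof}. Take $\xi_1$ and $\lambda$ as in \S\ref{deg}, and put
$v_i=\a_i(\xi_1)$. We apply Proposition \ref{asym} with $\upsilon_\nu=\lambda$.
Since $V$ is constant in this direction, (\ref{fut}) gives
\begin{align*}
\gF_\xi(\lambda)&\to-\frac12\Bigl(\sum v_i^2-\frac{1}{n+1}\sum w_i\,
\sum\frac{v_i^2}{w_i}\Bigr)\, ,\\
\|\lambda\|_\xi^2&\to\sum\frac{v_i^4}{w_i^2}-\frac{1}{n+1}
\Bigl(\sum\frac{v_i^2}{w_i}\Bigr)^2\, .
\end{align*}
For $v=w$, the right sides equal $-W(\xi_0)/2<0$ and $W(\xi_0)$. Rescaling $\xi_1$
changes neither the sign of $\gF_\xi(\lambda)$ nor the ratio
$\gF_\xi(\lambda)^2/\|\lambda\|_\xi^2$. We apply Theorem \ref{known}(a), let
$\xi\to\xi_0$, and then let the ray of $\xi_1$ tend to that of $\xi_0$. This yields
$$\liminf_{\xi\to\xi_0}\cale(\xi)\geq c_nW(\xi_0)\, .$$
Together with Proposition \ref{upper}, it proves the first limit and the last
assertion.

It remains to find the limit of $\cale_0$. Let
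$$L=\max\Bigl\{\frac12\sum\a_i(\upsilon):\ \upsilon\in\gt_0\, ,\
\sum\frac{\a_i(\upsilon)^2}{w_i^2}\leq1\Bigr\}\, .$$
Then $2L$ is the length of the orthogonal projection of $w\in\R^m$ onto the
subspace of vectors $(\a_i(\upsilon)/w_i)$, $\upsilon\in\gt_0$. So
$4L^2=\sum w_i^2-\delta(\xi_0)$. We claim that $|d\psi|_{H_\xi}\to L$.

Proposition \ref{asym}, applied to a constant sequence in $\gt_0$, shows that the
lower limit is at least $L$. Conversely, let $\xi_\nu\to\xi_0$, and let
$\upsilon_\nu\in\gt$ be an $H_{\xi_\nu}$-unit vector on which $d\psi$ attains its
norm. By Lemma \ref{ball}, $|u_a(\upsilon_\nu)|\leq4u_a(\xi_\nu)$ for all $a$. After
passing to a subsequence we may assume that $\upsilon_\nu\to\upsilon$, and
Proposition \ref{asym} applies. Since $\log V$ is convex,
$$1=D^2_{\upsilon_\nu}\ell\geq D^2_{\upsilon_\nu}(\ell-\log V)\longrightarrow
\sum\frac{\a_i(\upsilon)^2}{w_i^2}\, .$$
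Therefore $|d\psi|_{H_{\xi_\nu}}\to\frac12\sum\a_i(\upsilon)\leq L$, which proves
the claim. By (\ref{e0}), we conclude that
$\cale_0(\xi)\to c_n(W(\xi_0)-\delta(\xi_0))$. \qed
\medskip

In particular, the mean square of $s_{g_\xi}-\pi_\xi s_{g_\xi}$ tends to
$c_n\delta(\xi_0)$. If the defect vanishes, the metrics $g_\xi$ solve the extremal
equation asymptotically. If it does not, no metric with Reeb field near $\xi_0$ is
extremal:

\begin{corollary}\label{square}
Suppose that a nonzero $\xi_0\in\partial\kappa$ lies in the closure of $\fe$. Then
there is a $\zeta\in\gt_0$ such that
$$\a_i(\zeta)=\a_i(\xi_0)^2\, ,\qquad i=1,\ldots,m\, .$$
Consequently, proportional normal weights are equal, and no normal weight is the
sum of two others.
\end{corollary}

{\it Proof}. Theorems \ref{known}(c) and \ref{main} give $\delta(\xi_0)=0$, which
is the first assertion. If $\a_j=c\a_i$, evaluation on $\xi_0$ and $\zeta$ gives
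$c>0$ and $c^2=c$. If $\a_l=\a_i+\a_j$, it gives $(w_i+w_j)^2=w_i^2+w_j^2$, which
is impossible. \qed

\begin{corollary}\label{simple}
Suppose that the closure of $\fe$ contains a nonempty open subset of a facet of
$\bar\kappa$. Then the distinct normal weights along the interior of this facet
form a basis of $\gt_0^*$. If the corresponding $N$ is a circle and its normal
weights are pairwise distinct, then $M$ is toric. If $\fe$ is dense in $\kappa$,
the moment polytope is simple.
\end{corollary}

{\it Proof}. The map $(\a_1,\ldots,\a_m)$ identifies $\gt_0$ with a subspace of
$\R^m$. By Corollary \ref{square}, this subspace contains the coordinatewise
squares of all vectors in one of its open subsets, and hence of all its vectors. So
it is a subalgebra. It contains the invertible vector $w$, and therefore the unit.
A unital subalgebra of $\R^m$ consists of the vectors that are constant on the
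blocks of a partition of the indices. This is the first assertion.

If $d=1$ and the weights are distinct, then $\dim\gt_0=m=n$, and so
$\dim\gt=n+1$. Finally, by Lemma \ref{generic}, the facet is cut out in $\gt_0$ by
the inequalities $\a_i\geq0$, so it is a simplicial cone. The moment polytope is a
cross section of the cone dual to $\bar\kappa$, and it is simple when all facets of
$\bar\kappa$ are simplicial. \qed

\begin{example}
Let $Y=\{uv=x^p+y^q\}$, with $p,q\geq2$ and $p\neq q$. Its Sasaki cone has
dimension two \cite{BvC}. When $2p>q$ and $2q>p$, the link carries a
Sasaki-Einstein metric \cite{CS2}, and Boyer and van Coevering \cite[\S6]{BvC}
asked whether $\fe=\kappa$ in that range. One boundary ray gives $(u,v,x,y)$ the
weights $(0,pq,q,p)$, and the other is obtained by exchanging $u$ and $v$. For the
first, $Z$ is the $u$-axis, and $x,y$ are normal coordinates. So $w=(q,p)$, and
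$\delta(\xi_0)=(p-q)^2/2>0$. No polarization near either boundary ray is canonical.
For $(p,q)=(2,3)$ this occurs on a Sasaki-Einstein $5$-sphere.
\end{example}

\begin{example}
Let $M$ be the circle bundle of an ample line bundle on a flag manifold $X=G/P$,
with $G$ the identity component of the automorphism group of $X$. The vertices of
the moment polytope come from isolated fixed points in $X$, and the normal weights
there are distinct roots. The only toric flag manifolds are the products of
projective spaces. For every other $X$, Corollary \ref{simple} shows that the
closure of $\fe$ meets $\partial\kappa$ in a nowhere dense set, although $\fe$
contains the Reeb field of a homogeneous metric.

More can be said when $G$ is simple and $P$ is a Borel subgroup. Up to the Weyl
group, $\xi_0$ projects to a nonzero dominant element $\gamma$ of the Cartan
algebra, and the normal weights are the roots that are positive on $\gamma$. If
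$\xi_0$ is in the closure of $\fe$, no two of these add up to a root. So $\gamma$
defines a parabolic subgroup with Abelian unipotent radical. There is none in
$G_2$, $F_4$ or $E_8$, and for these groups the closure of $\fe$ lies in
$\kappa\cup\{0\}$.
\end{example}

\section{Homology spheres}
In this section $M$ has the integral homology of ${\mathbb S}^{2n+1}$. We shall see
that the condition of Corollary \ref{square}, at a single boundary point, forces
the vertex of $Y$ to be smooth.

We use three results of Smith and Borel \cite{Bo}. On an integral homology sphere,
the fixed set of a torus is empty or an integral homology sphere, and that of
$\Z/p$, $p$ prime, is empty or a mod $p$ homology sphere. To state the third, let
$\rho$ range over the rays in $\gt^*$ that contain some $u_a$, and put
$$Y_\rho=\{y\in Y: x_a(y)=0\text{ whenever }u_a\notin\rho\}\, ,\qquad
d_\rho=\dim Y_\rho\, .$$
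These are fixed sets of subtori of codimension one. For any subtorus $H$ of $T$,
with Lie algebra ${\mathfrak h}$, Borel's formula for the action of $T$ on $M^H$
says that
\begin{equation}\label{borel}
\dim Y^H=\sum_{\rho|_{\mathfrak h}=0}d_\rho\, .
\end{equation}

Systems of parameters below are homogeneous for the grading given by a fixed
integral Reeb field. The next lemma is a case of an inequality of Brion \cite{Br}.

\begin{lemma}\label{dim}
Let $C\subset Y$ be a closed $T$-invariant algebraic set. Then $\dim C$ is at most
the sum of the $d_\rho$ over those $\rho$ for which $C\cap Y_\rho\neq\{o\}$.
\end{lemma}

{\it Proof}. For each such $\rho$, choose $d_\rho$ homogeneous polynomials in the
$x_a$ with $u_a\in\rho$ whose only common zero on $Y_\rho$ is $o$. The common zero
set in $C$ of all these polynomials is invariant under the complexified torus. It
contains no orbit of dimension one, since any such orbit lies in some $Y_\rho$. By
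Borel's fixed point theorem its projectivization is empty, so the set is $\{o\}$.
As every component of $C$ contains $o$, the bound follows. \qed
\medskip

We also need a graded form of Fujita's characterization of projective bundles
\cite[Lemma 2.12]{Fu}.

\begin{lemma}\label{fujita}
Let $S=\bigoplus_{l\geq0}S_l$ be a Cohen-Macaulay domain with $S_0=B$, which is the
coordinate ring of a $T$-invariant subvariety of $Y$, graded by a one-parameter
subgroup of a quotient of $T$. Suppose that
\begin{enumerate}
\item[a)] $S\otimes_BK$ is a polynomial ring in $k\geq1$ variables of degree one;
\item[b)] $\Spec S$ is smooth away from $o$, and the $\C^*$-action defined by the
grading is free away from $Z$;
\item[c)] the fiber of $\Spec S\to Z$ over $o$ has dimension at most $k$.
\end{enumerate}
Then $B$ is a polynomial ring, and $S$ is a polynomial ring over $B$ in $k$
variables of degree one.
\end{lemma}

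{\it Proof}. Let $h=(h_1,\ldots,h_d)$ be a system of parameters of $B$, and let $e$
be the degree of $h:Z\to\C^d$. By (c), $h$ is a regular sequence on $S$. So each
$S_l$ is free over $\C[h]$, and by (a) the Hilbert series of $S/hS$ is
$e(1-t)^{-k}$. The associativity formula for multiplicities gives
\begin{equation}\label{assoc}
e=\sum_\Gamma{\rm mult}(\Gamma)\deg\Gamma\, ,
\end{equation}
where $\Gamma$ runs over the components of $\Spec S/hS$, all of dimension $k$. The
action on $\Gamma\setminus o$ is free, so ${\mathcal O}(1)$ is an ample line bundle
on the quotient, and $\deg\Gamma$ is a positive integer.

Take a germ of $d$-dimensional submanifold of $\Spec S$ transverse to $\Gamma$ at a
general point. It maps finitely onto the normal germ $(Z,o)$, with some degree
$e_\Gamma$. The multiplicity of $\Gamma$ is the local degree of $h$ on this
submanifold, which is $e\,e_\Gamma$. Now (\ref{assoc}) forces $e_\Gamma=1$. By
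normality the map of germs is an isomorphism. So $Z$ is smooth, and $B$ is a
polynomial ring.

We may then take $e=1$. By (\ref{assoc}), the Cohen-Macaulay scheme $\Spec S/hS$ is
irreducible and generically reduced, so $S/hS$ is a domain. Its quotient by a
nonzero element of degree one is Cohen-Macaulay with Hilbert series $(1-t)^{1-k}$,
and the same argument applies to it if $k>1$. After $k$ steps we reach $\C$. Thus
$S$ is generated by $h$ and $k$ elements of degree one. Since $\dim S=d+k$, they
are algebraically independent. \qed

\begin{proposition}\label{smooth}
Let $M$ be an integral homology sphere, and let $\xi_0$ be a nonzero point of
$\partial\kappa$ at which proportional normal weights are equal. Then $Y$ is
equivariantly isomorphic to $\C^{n+1}$.
\end{proposition}

{\it Proof}. We first observe that $R$ is Cohen-Macaulay. For $n=1$ this follows
from normality. For $n\geq2$ we have $c_1(\cald)=0$ and $\dim\gt\geq2$, so the
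basic first Chern class is a positive multiple of the transversal K\"ahler class
\cite[\S2]{BvC}. Let $(X,{\mathcal L})$ be the polarized orbifold defined by an
integral Reeb field. The Kodaira-Baily vanishing theorem \cite{Ba} gives
$H^i(X,{\mathcal L}^l)=0$ for $0<i<n$ and all $l\in\Z$, which is the required
property.

Let $\b_1,\ldots,\b_r$ be the distinct normal weights, with multiplicities
$m_1,\ldots,m_r$. They are positive on $\xi_0$ and no two are proportional. We can
therefore order them so that $\b_j$ spans an extremal ray of the cone generated by
$\b_j,\ldots,\b_r$. Let $Y_j$ be the fixed set of the subtorus of $T_0$ with Lie
algebra $\ker\b_j$. Its link is an integral homology sphere containing $N$. Hence
$Y_j\setminus o$ is a connected manifold of complex dimension $d+m_j$.

Let $\calp_0$ be the set of rays $\rho$ that vanish on $\gt_0$, and $\calp_j$ the
set of those that restrict to the ray of $\b_j$. Applying (\ref{borel}) to $Z$, to
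the $Y_j$ and to $Y$, we find that
\begin{equation}\label{count}
\sum_{\rho\in\calp_0}d_\rho=d\, ,\qquad\sum_{\rho\in\calp_j}d_\rho=m_j\, ,
\end{equation}
and that $d_\rho=0$ for all other rays.

We construct, by induction, $m_j$-tuples $z^{(j)}$ of $T$-homogeneous elements of
$R$ with $T_0$-weight $\b_j$. Write $R_j=R/(z^{(1)},\ldots,z^{(j-1)})$. The
inductive hypothesis is the following.
\begin{enumerate}
\item[(i)] For $i<j$, the coordinate ring of $Y_i$ is $B[z^{(i)}]$.
\item[(ii)] $R_j$ is a Cohen-Macaulay domain, and $R_j\otimes_BK$ is a polynomial
ring with $m_i$ variables of weight $\b_i$ for each $i\geq j$.
\end{enumerate}
For $j=1$ this holds by Lemma \ref{generic}.

Assume it for some $j\leq r$. Let $S_l\subset R_j$ be the space of $T_0$-weight
$l\b_j$, and let $S=\bigoplus_{l\geq0}S_l$. Since $\b_j$ is extremal, the remaining
weight spaces form an ideal. So the domain $S$ is both a direct summand and a
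quotient of $R_j$. The $z^{(i)}$ with $i<j$ vanish on $Y_j$, because their weights
are not multiples of $\b_j$. It follows that $\Spec S=Y_j$.

Let $C$ be the fiber over $o$ of the projection $\Spec R_j\to Y_j$. It meets $Y_j$
only at $o$, and by (i) the same is true of $Y_i$ for $i<j$. Lemma \ref{dim} and
(\ref{count}) give
$$\dim C\leq\sum_{i>j}m_i=\dim R_j-\dim S\, .$$
Thus any system of parameters of $S$ is a regular sequence on $R_j$, and so also on
the summand $S$. In particular, $S$ is Cohen-Macaulay.

We check the remaining hypotheses of Lemma \ref{fujita}, with $k=m_j$. Condition
(a) follows from (ii). For (b), consider a subgroup $\Z/p$ of the grading circle.
It acts with weight one on the normal bundle of $N$ in the link of $Y_j$, so $N$ is
a component of its fixed set. That set is a mod $p$ homology sphere of positive
dimension, so it is connected and equals $N$. The action is therefore free away
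from $Z$. For (c), the fiber of $Y_j\to Z$ over $o$ can meet $Y_\rho\setminus o$
only if $\rho\in\calp_j$, and we use Lemma \ref{dim} again.

We conclude that $B=\C[h]$ and $S=B[z^{(j)}]$ are polynomial rings, where we may
take the generators to be $T$-homogeneous. We lift $z^{(j)}$ to $R$. The system of
parameters $(z^{(j)},h)$ of $S$ is regular on $R_j$. So $R_{j+1}$ is Cohen-Macaulay,
and $h$ is regular on it. Then $R_{j+1}$ is free over $B$, and embeds in
$R_{j+1}\otimes_BK$. The latter ring is obtained from $R_j\otimes_BK$ by setting
the variables of weight $\b_j$ equal to zero. This completes the induction.

At the last step, $R_{r+1}$ has only the weight zero, so it equals $B$. Hence $R$ is
generated by $d+m=n+1$ homogeneous elements, and it is a polynomial ring. \qed

\begin{theorem}\label{dich}
Let $M$ be an integral homology sphere of dimension $2n+1$, with a {\rm CR}
structure of Sasaki type. Then one of the following holds.
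\begin{enumerate}
\item[a)] The cone $Y$ is $\C^{n+1}$ with a linear action of $T$. In this case $M$
is the standard sphere, every polarization is that of a weighted sphere, and
$\fe=\kappa$.
\item[b)] The closure of $\fe$ in $\gt$ is contained in $\kappa\cup\{0\}$.
\end{enumerate}
In particular, if $\dim\kappa\geq2$, then $\fe=\kappa$ only in case {\rm (a)}.
Every Sasakian exotic sphere falls under {\rm (b)}.
\end{theorem}

{\it Proof}. If (b) fails, Corollary \ref{square} and Proposition \ref{smooth} show
that $Y=\C^{n+1}$. The link of $\C^{n+1}$ is the standard sphere, and the equality
$\fe=\kappa$ is then the result of \cite{BGS} recalled in Example \ref{sphere}.
\qed
\medskip

The defect does not decide existence at the points where it vanishes. It is zero on
the whole boundary for toric manifolds, including the circle bundles over the
unstable surfaces of \cite{Do1}, and also for the links of $uv=x^p+y^p$. At such
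points, any further obstruction in $\cale-\cale_0$ must come from terms that tend
to zero at the boundary.

\end{document}
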